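\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FS}{\mathrm{FS}}

\title{Projective bundles as symplectic hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\CP^{r-1}$-bundle $\PP(V)$ over a closed integral symplectic manifold of dimension at most $2r$ is a symplectic hyperplane section, provided that lines in the fibers have area one and the base is large. Thus Sommese's theorem that products are not ample divisors fails symplectically. We also prove a converse, and we classify the Stein fillable Boothby--Wang manifolds of dimension at least seven over products of projective spaces. They include links of rigid singularities.
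\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of which symplectic manifolds are hyperplane sections. Following Kwon and Oba \cite{KO}, we call a symplectic submanifold $\Sigma$ of codimension $2$ in a closed integral symplectic manifold $(M,\omega)$ a \emph{symplectic hyperplane section} if it is Poincar\'e dual to $[\omega]$ and has Stein complement. We take the last condition to mean that removing a standard tubular neighborhood of $\Sigma$ leaves a Stein filling of the Boothby--Wang contact manifold over $\Sigma$. Conversely, every Stein filling of that contact manifold can be capped off to such a pair $(M,\Sigma)$ \cite[Section 3.3]{KO}. So the question is equivalent to asking which Boothby--Wang manifolds are Stein fillable, a problem posed in \cite[Section 4.1.2]{Bir} and \cite[Problem 6.6]{BCS}.

The model is the theory of ample divisors. Sommese \cite{Som} proved that a product of two manifolds of complex dimension at least $2$ is never an ample divisor. Projective bundles were settled by Sommese, B\u{a}descu, Litt and Liu \cite{Som,Bad,Lit,Liu}. If a projective bundle $\PP(V)\to B$ is an ample divisor, and is not of the form $\CP^1\times\CP^{n-1}$, then the ambient manifold is a projective bundle over $B$. When the normal bundle is $\OO(1)$, the ambient manifold comes from a nonzero class in $H^1(B,V)$. There is no such class if $\dim_\C B\ge2$ and $V$ is sufficiently negative.

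The known symplectic results run parallel to this theory. There are topological obstructions to Stein fillability \cite{EKP,PP,BCS,Oba}, and Floer-theoretic obstructions for quotients of spheres \cite{Zho}. Kwon and Oba used holomorphic spheres to exclude certain rational ruled surfaces with fibers of area $2$. Their positive examples come from the algebraic construction of Biran and Cieliebak \cite{BC}. The construction of Donaldson and Giroux \cite{Don,Gir} is purely symplectic, but it does not allow one to prescribe $\Sigma$.

We show that for projective bundles the symplectic answer is different from the algebraic one. Let $(B,\omega_B)$ be a closed integral symplectic manifold, $L$ a line bundle with $c_1(L)=[\omega_B]$, and $V$ a complex vector bundle over $B$. For large $k$, the bundle $\PP(V)$ of lines in $V$ carries a symplectic form $\omega_{k,l}$ in the class $k\,c_1(L)+l\,c_1(\OO(1))$; see Section \ref{sec:bundles}. A line in a fiber has area $l$.

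\begin{theorem}\label{thm:bundles}
Let $(B,\omega_B)$ be a closed connected integral symplectic manifold of dimension $2m\ge2$, let $V\to B$ be a complex vector bundle of rank $r\ge2$, and let $l\ge2$ be an integer. The following hold for all sufficiently large $k$.
\begin{enumerate}
\item If $r\ge m$, then $(\PP(V),\omega_{k,1})$ is a symplectic hyperplane section. Its Boothby--Wang manifold has a Stein filling diffeomorphic to the disk bundle of $V\otimes L^{-k}$, and this filling is subcritical if $r>m$.
\item If $r<m$, then $(\PP(V),\omega_{k,1})$ is not a symplectic hyperplane section.
\item If $[\omega_B]$ has the hard Lefschetz property, for instance if $B$ is K\"ahler, then $(\PP(V),\omega_{k,l})$ is not a symplectic hyperplane section.
\end{enumerate}
\end{theorem}

In particular, for every closed integral symplectic manifold $B$, the product $B\times\CP^{r-1}$ is a symplectic hyperplane section as soon as $2r\ge\dim B$. Hence no obstruction to Stein fillability can account for Sommese's theorem.

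For products of projective spaces, both the construction and the obstructions are sharp. Let $\omega_{\FS}$ denote the Fubini--Study form for which lines have area one.

\begin{theorem}\label{thm:products}
Let $s\ge1$, and let $p_0,\dots,p_s$ and $k_0\le k_1\le\dots\le k_s$ be positive integers. Put $m=p_1+\dots+p_s$ and assume $p_0+m\ge3$. The Boothby--Wang manifold over
\[
(\CP^{p_0},k_0\omega_{\FS})\times\dots\times(\CP^{p_s},k_s\omega_{\FS})
\]
is Stein fillable if and only if all of the following hold:
\begin{enumerate}
\item $k_0=1$ and $k_1\ge2$;
\item $p_0\ge m-1$;
\item $p_0\ge m+p_i-2$ for every $i$ with $k_i=2$.
\end{enumerate}
\end{theorem}

The case $m=1$ is covered by the algebraic examples of \cite{BC}. None of the other fillings can be explained by a smoothing.

\begin{corollary}\label{cor:rigid}
Suppose that the conditions of Theorem \ref{thm:products} hold and $m\ge2$. Then the affine cone over $(\prod\CP^{p_i},\OO(k_0,\dots,k_s))$ is an infinitesimally rigid isolated singularity whose link is Stein fillable.
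\end{corollary}

The smallest examples are the four-dimensional cones over $(\CP^1\times\CP^2,\OO(1,3))$ and $(\CP^1\times\CP^1\times\CP^1,\OO(1,2,2))$.

The fillings are obtained by deforming the almost complex structure of a negative vector bundle $V$. A nontrivial affine bundle, as used in complex geometry, is given by a $\bar\partial$-closed $(0,1)$-form with values in $V$. We use a $\partial$-closed one instead. Such forms are plentiful when $V$ is very negative. The resulting structure need not be integrable, but it admits a convex exhausting function. For disk bundles over curves, the conclusion is a case of the theorem of Bogomolov and de Oliveira \cite{BdO}. Deforming an almost complex structure by a holomorphic form in order to remove curves is also the idea behind \cite{LP}.

For the obstructions we imitate Mori theory in the quantum cohomology of the ambient manifold. We pass to an extremal ray and bound its length by the hard Lefschetz theorem, in the spirit of Wi\'sniewski \cite{Wis}. As in \cite{KO}, we compute invariants by imposing enough constraints to force the spheres into $\Sigma$.

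Section \ref{section:embedding} treats the embedding problem. We set up notation in Section \ref{sec:bundles}, prove Theorem \ref{thm:bundles} (1) in Section \ref{sec:embed}, and prove parts (2) and (3) in Section \ref{sec:nonembed}. Section \ref{section:fill} contains the proofs of Theorem \ref{thm:products} and Corollary \ref{cor:rigid}.

\begin{convention}
Cohomology has real coefficients unless stated otherwise, and classes in $H_2(\,\cdot\,;\Z)$ are taken modulo torsion. Forms and classes on the base of a bundle are identified with their pull-backs. We put $d^c\phi=-d\phi\circ J$. A class $h\in H^2(X)$ on a closed $2n$-manifold has the \emph{hard Lefschetz property} if $h^j\colon H^{n-j}(X)\to H^{n+j}(X)$ is bijective for all $j\geq 0$.
\end{convention}

\begin{remark}
The constructions use no Gromov--Witten theory. The obstructions use only one property of the complement, namely that it has the homotopy type of a complex of at most half its dimension. Theorem \ref{thm:bundles} (3) and the necessity of $k_0=1$ rely on the quantum Lefschetz theorem of Coates and Givental for almost K\"ahler manifolds, which is stated before Lemma \ref{lem:nonvanishing}. Nothing else does. We do not know whether the hard Lefschetz hypothesis in Theorem \ref{thm:bundles} (3) can be removed.
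\end{remark}

\section{Embedding problem of projective bundles}\label{section:embedding}

\subsection{Projective bundles}\label{sec:bundles}

Let $(B,J)$ be a closed almost complex manifold of dimension $2m$. Let $V\to B$ be a Hermitian vector bundle of rank $r$, with a unitary connection $\nabla$ of curvature $R$. We write $(\cdot,\cdot)$ for the real part of the Hermitian product, and $v$ for the tautological section on the total space of $V$. Thus $\nabla v$ is the vertical projection. Put
\[
\lambda_0=\tfrac12(iv,\nabla v),\qquad \kappa_v=\tfrac12(iv,Rv).
\]
Then
\[
d\lambda_0(X,Y)=(i\nabla_Xv,\nabla_Yv)+\kappa_v(X,Y).
\]

On the unit sphere bundle $S(V)$, the form $\lambda_0/\pi$ is a connection form for the circle bundle $S(V)\to\PP(V)$. Its differential descends to a form $\tau_V$ in the class $\xi=c_1(\OO(1))$, which restricts to $\omega_{\FS}$ on the fibers. We equip $\PP(V)$ with the almost complex structure that is standard on the fibers and lifts $J$ on the horizontal spaces. The projection $f\colon\PP(V)\to B$ is then holomorphic.

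We call $V$ \emph{negative} if $\kappa_v(X,JX)>0$ for all nonzero $v\in V_b$ and $X\in T_bB$. In this case $\tau_V$ tames the almost complex structure, and $(S(V),\ker\lambda_0)$ is the Boothby--Wang manifold over $(\PP(V),\tau_V)$.

Now let $\omega_B$ be an integral symplectic form compatible with $J$, and give $L$ a connection of curvature $-2\pi i\omega_B$. Passing from $V$ to $V_k=V\otimes L^{-k}$ adds $\pi k|v|^2\omega_B$ to $\kappa_v$. Hence $V_k$ is negative for large $k$. We define
\[
\omega_{k,l}=k\omega_B+l\tau_V ,
\]
so that $\omega_{k,1}=\tau_{V_k}$.

\subsection{Embeddings of projective bundles}\label{sec:embed}

\subsubsection{A criterion for Stein fillability}

For a $(1,0)$-form $\beta$ on $B$ with values in $V^*$, let $\bar\partial\beta$ be the $(1,1)$-part of $d^\nabla\beta$.

\begin{proposition}\label{prop:criterion}
Let $V$ be negative. Suppose that a $V^*$-valued $(1,0)$-form $\beta$ and a function $\phi$ on $B$ satisfy
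\begin{equation}\label{eq:criterion}
\kappa_v(X,JX)+\operatorname{Re}\bigl(\bar\partial\beta(X,JX)(iv)\bigr)+|\beta X|^2+dd^c\phi(X,JX)>0
\end{equation}
for all $b\in B$, $v\in V_b$ and $0\ne X\in T_bB$. Then $(S(V),\ker\lambda_0)$ has a Stein filling diffeomorphic to the disk bundle of $V$. The filling is subcritical if $r>m$.
\end{proposition}

\begin{proof}
The first term in \eqref{eq:criterion} dominates for large $|v|$. So the condition is open in $\phi$, and we may assume that $\phi$ is Morse.

Define a $V$-valued $1$-form $\theta$ by $(w,\theta X)=\operatorname{Re}(\beta(X)(w))$. Then $\theta(JX)=-i\theta X$ and $|\theta X|=|\beta X|$. On the total space of $V$, put
\[
D=\nabla v+\theta,\qquad \lambda=\lambda_0+(iv,\theta)+d^c\phi,\qquad \psi=\tfrac14|v|^2+\phi .
\]
Let $\tilde J$ be the almost complex structure on $V$ that covers $J$ and satisfies $D\circ\tilde J=iD$. Explicitly,
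\[
\nabla_{\tilde JX}v=i\nabla_Xv+2i\theta X .
\]
It follows that
\[
-d\psi(\tilde JX)=-\tfrac12(v,i\nabla_Xv+2i\theta X)+d^c\phi(X)=\lambda(X).
\]
Differentiating $\lambda$ and completing the square gives
\[
d\lambda(X,Y)=(iDX,DY)+\kappa_v(X,Y)+(iv,d^\nabla\theta(X,Y))-(i\theta X,\theta Y)+dd^c\phi(X,Y).
\]
For $Y=\tilde JX$, the first term is $|DX|^2$. The remaining terms form the left-hand side of \eqref{eq:criterion}, evaluated on the projection of $X$. Therefore $d\lambda$ is symplectic and tames $\tilde J$.

The Liouville vector field $Z$ of $\lambda$ satisfies
\[
d\psi(Z)=\lambda(\tilde JZ)=d\lambda(Z,\tilde JZ).
\]
On compact sets the right-hand side is comparable to $|Z|^2$ and to $|d\psi|^2$, so $Z$ is gradient-like for $\psi$. The critical points of $\psi$ are those of $\phi$ on the zero section, with the same indices. These are at most $2m$.

Condition \eqref{eq:criterion} is preserved when $(\beta,\phi)$ is replaced by $(t\beta,t^2\phi)$ with $t>0$, as one sees by substituting $tv$ for $v$. Denote the corresponding data by $\lambda_t$ and $\psi_t$. For small $t$, the set $\{\psi_t\le\frac14\}$ is a Weinstein domain diffeomorphic to the disk bundle. As $t\to0$, its boundary with the form $\lambda_t$ converges smoothly to $(S(V),\lambda_0)$. By Gray stability it is a Weinstein filling of $(S(V),\ker\lambda_0)$. Finally, every Weinstein structure is homotopic to a Stein structure with the same Morse function \cite[Theorem 1.1(a)]{CE}.
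\end{proof}

\subsubsection{Holomorphic forms without integral curves}

In the range $m\le r<2m$ we cannot expect $\beta$ to be injective, so $\phi$ has to supply convexity along its kernel. An \emph{integral curve} of a vector-valued holomorphic $1$-form $\beta$ is a nonconstant holomorphic germ $\gamma$, defined near $0\in\C$, with $\gamma^*\beta=0$. The next proof combines the duality method of Sullivan \cite{Sul} and Sibony \cite{Sib} with a stratification like that of Diederich and Forn{\ae}ss \cite{DF}.

\begin{lemma}\label{lem:convex}
Let $\beta$ be a holomorphic $1$-form without integral curves on a complex manifold $U$, with values in a holomorphic vector bundle. Fix Hermitian metrics, a compact set $A\subset U$ and $\epsilon>0$. Then there are $K>0$ and $\phi\in C^\infty(U)$ with $\|\phi\|_{C^1(A)}<\epsilon$ such that
\[
K|\beta X|^2+dd^c\phi(X,JX)\ge|X|^2\qquad\text{for all }X\in TU|_A .
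\]
\end{lemma}

\begin{proof}
Let $S\subset U$ be a connected complex submanifold. The points where $\beta|_{TS}$ is not injective form an analytic subset of $S$. This subset is proper. Otherwise, near a general point of $S$, the kernel would contain a nonvanishing holomorphic vector field, and $\beta$ would have an integral curve. By induction on the dimension, $U$ is therefore a countable union of submanifolds $S$ with $TS\cap\ker\beta=0$.

Let $\mathcal K$ be the compact set of unit vectors in $\ker\beta$ over $A$, and write $\mathcal L\phi(X)=dd^c\phi(X,JX)$. By compactness, it suffices to find $\phi$ with $\|\phi\|_{C^1(A)}<\epsilon$ and $\mathcal L\phi>1$ on $\mathcal K$. Suppose there is none. The Hahn--Banach theorem separates the convex set $\{\mathcal L\phi:\|\phi\|_{C^1(A)}<\epsilon\}$ from the open convex set $\{g>1\}$ in $C^0(\mathcal K)$. This gives a probability measure $\mu$ on $\mathcal K$ with
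\[
\int\mathcal L\phi\,d\mu\le\epsilon^{-1}\|\phi\|_{C^1(A)}\qquad\text{for all }\phi .
\]

Apply this to $\phi=(g^2+t^2)^{1/2}$, where $g\in C^\infty(U)$ is real and $t\to0$. These functions are bounded in $C^1(A)$, and
\[
\mathcal L\phi(X)=\frac{g\,\mathcal Lg(X)}{(g^2+t^2)^{1/2}}+\frac{t^2\bigl(dg(X)^2+dg(JX)^2\bigr)}{(g^2+t^2)^{3/2}} .
\]
Hence $t^{-1}\int_{\{g=0\}}dg(X)^2\,d\mu$ stays bounded. So $dg(X)=0$ for $\mu$-almost every $X$ based on $\{g=0\}$.

Let $g$ run through countably many local defining functions of the submanifolds $S$. We find that almost every $X\in\mathcal K$ is tangent to one of them. No vector of $\mathcal K$ has this property, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:holomorphic}
Let $V$ be a holomorphic Hermitian vector bundle over a compact complex manifold $B$, negative with respect to its Chern connection. If some $\beta\in H^0(B,\Omega^1_B\otimes V^*)$ has no integral curve, then $(S(V),\ker\lambda_0)$ is Stein fillable by the disk bundle of $V$.
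\end{corollary}

\begin{proof}
Take $K$ and $\phi$ from Lemma \ref{lem:convex} with $A=B$. Then $(\sqrt K\beta,\phi)$ satisfies \eqref{eq:criterion}.
\end{proof}

\subsubsection{Approximately holomorphic forms}

We now return to a symplectic base and assume $r\ge m$. Lengths are measured in the metric $g_k=k\omega_B(\cdot,J\cdot)$, with distance $d_k$. In the rest of Section \ref{sec:embed}, $C$ denotes constants independent of $k$.

Let $\mathcal P$ be the space of $\C^r$-valued holomorphic $1$-forms on $\C^m$ whose coefficients are polynomials of degree at most $m$. Consider those $P\in\mathcal P$ for which some immersed germ $\gamma\colon(\C,0)\to(\C^m,0)$ satisfies $\gamma^*P=O(t^{m+1})\,dt$. Let $\mathcal Z$ be the Zariski closure of this set. The $(m+1)$-jets of smooth curves through $0$ depend on $(m+1)(m-1)$ parameters, and each imposes $(m+1)r$ independent linear conditions on $P$. Thus
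\begin{equation}\label{eq:codim}
\operatorname{codim}_\C\mathcal Z\ge(m+1)(r-m+1)\ge m+1 .
\end{equation}
A holomorphic form whose Taylor polynomials of order $m$ all avoid $\mathcal Z$ has no integral curve, since a nonconstant germ is immersed at a general point.

We recall the peak sections of \cite{Don,Aur}. For $b\in B$, take a Darboux chart $z$ for $k\omega_B$ which is centered and complex linear at $b$. Use the frame $(dz_j)^{1,0}$ of $T^{*1,0}B$ and radially parallel frames of $V^*$ and $L^k$. Let $\sigma_b$ be the section $e^{-\pi|z|^2/2}$ of $L^k$, cut off at $|z|\sim k^{1/6}$. Each $P\in\mathcal P$ then defines a global $V_k^*$-valued $(1,0)$-form $P\sigma_b$. For $\|P\|\le1$ and $j\le m+1$,
\begin{equation}\label{eq:peak}
|\nabla^j(P\sigma_b)|\le Ce^{-d_k(b,\cdot)^2/C},\qquad|\bar\partial(P\sigma_b)|\le Ck^{-1/2}e^{-d_k(b,\cdot)^2/C}.
\end{equation}
On $U=\{|z|\le4\}$, the metric, the almost complex structure and the connections converge smoothly as $k\to\infty$, uniformly in $b$. In the limit model the first two are standard and $\sigma_b$ is holomorphic.

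For a $V_k^*$-valued $(1,0)$-form $\beta$, let $\beta^b$ be the $\C^r$-valued form on $U$ that represents $\beta/\sigma_b$ in these frames. Let $j_z\beta^b\in\mathcal P$ be the holomorphic part of its Taylor polynomial of order $m$ at $z$. Choose a maximal $1$-separated set $\Lambda_k\subset(B,d_k)$. A ball of radius $\rho\ge1$ contains at most $C\rho^{2m}$ of its points.

The following lemma is a case of estimated transversality for jets \cite{Aur}. Since only avoidance is needed, there is a short direct proof.

\begin{lemma}\label{lem:avoid}
There is $\eta>0$ such that, for all large $k$, there is a $V_k^*$-valued $(1,0)$-form $\beta_k$ with
\[
|\nabla^j\beta_k|\le C\quad(j\le m+1),\qquad|\bar\partial\beta_k|\le Ck^{-1/2},
\]
and with $\operatorname{dist}(j_z\beta_k^b,\mathcal Z)\ge\eta$ for all $b\in\Lambda_k$ and $z\in U$.
\end{lemma}

\begin{proof}
Put $\beta_k=\sum_{b\in\Lambda_k}P_b\sigma_b$, where the $P_b$ are independent and uniformly distributed in the unit ball of $\mathcal P$. By \eqref{eq:peak}, the first two estimates hold for this sum and all its partial sums.

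Let $\rho=\log(1/\eta)$. For $b\in\Lambda_k$, let $\beta'$ be the partial sum over the points within distance $\rho$ of $b$. If $\eta$ is small, then $|j_z\beta'^b-j_z\beta_k^b|\le\eta$ on $U$, by \eqref{eq:peak}. Let $E_b$ be the event that $j_z\beta'^b$ lies within $2\eta$ of $\mathcal Z$ for some $z\in U$.

The jets $j_z\beta'^b$ are uniformly bounded and uniformly Lipschitz in $z$. So $E_b$ implies that the jet lies within $C\eta$ of $\mathcal Z$ at one of $C\eta^{-2m}$ fixed points of $U$. Fix such a point $z$ and all the coefficients except $P_b$. The jet is then $P_b(z+\cdot)$ plus a constant, which is a volume-preserving affine function of $P_b$. By \eqref{eq:codim} and \cite{Won}, the $C\eta$-neighborhood of $\mathcal Z$ in a fixed ball has volume $O(\eta^{2m+2})$. Hence $E_b$ has probability at most $C\eta^2$.

The event $E_b$ is independent of the family of all $E_{b'}$ with $d_k(b,b')>2\rho$. This excludes at most $C\rho^{2m}$ events. Since $\eta^2\rho^{2m}\to0$ as $\eta\to0$, the Lov\'asz local lemma \cite[Chapter 5]{AS} applies for a small $\eta$ independent of $k$. So with positive probability no $E_b$ occurs.
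\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles} (1)]
Choose $N$, independent of $k$, such that each point of $B$ lies in at most $N$ of the charts $U$ centered on $\Lambda_k$. Fix a function $0\le\chi\le1$, supported in $\{|z|<3\}$ and equal to $1$ on $\{|z|\le2\}$.

We claim that there is $K$ with the following property. For all large $k$ and all $b\in\Lambda_k$, some function $\phi_b$ supported in $\{|z|<3\}$ satisfies
\begin{equation}\label{eq:local}
K|\beta_kX|^2+dd^c\phi_b(X,JX)\ge\Bigl(\chi-\frac1{2N}\Bigr)|X|^2\qquad\text{on }U .
\end{equation}
Otherwise there are $k_j\to\infty$ and $b_j\in\Lambda_{k_j}$ for which this fails with $K=j$. By Lemma \ref{lem:avoid}, a subsequence of $\beta_{k_j}^{b_j}$ converges in $C^m(U)$ to a form $\beta_\infty$. It is holomorphic in the interior and its jets avoid $\mathcal Z$, so it has no integral curve.

Apply Lemma \ref{lem:convex} to $\beta_\infty$ on $A=\{|z|\le3\}$, with the limiting metrics, to obtain $K$ and $\phi$. The difference $dd^c(\chi\phi)-\chi\,dd^c\phi$ is $O(\epsilon)$. For small $\epsilon$, the function $\chi\phi$ therefore satisfies the limit of \eqref{eq:local}, with $1/(4N)$ in place of $1/(2N)$. So it satisfies \eqref{eq:local} at $b_j$ for large $j$. This contradiction proves the claim.

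The sets $\{|z|\le2\}$ cover $B$. Summing \eqref{eq:local}, with $\phi=\sum_b\phi_b$, gives
\[
NK|\beta_kX|^2+dd^c\phi(X,JX)\ge\tfrac12|X|^2 .
\]
For the bundle $V_k$ and large $k$, we have $\kappa_v(X,JX)\ge|v|^2|X|^2$. With $\beta=\sqrt{NK}\beta_k$, the left-hand side of \eqref{eq:criterion} is thus at least
\[
\bigl(|v|^2-Ck^{-1/2}|v|+\tfrac12\bigr)|X|^2 .
\]
This is positive for large $k$, and Proposition \ref{prop:criterion} gives the required filling.
\end{proof}

\subsection{Non-embeddability of projective bundles}\label{sec:nonembed}

\subsubsection{Setting}

Let $\iota\colon\Sigma\to M$ be a connected symplectic hyperplane section of dimension $2n\ge4$, and put $W=M\setminus\Sigma$. We write $\omega$ for the symplectic class, and $\iota_*$ for the Gysin map, so that $\iota_*1=\omega$. Since $W$ has the homotopy type of a complex of dimension at most $n+1$, we have
\begin{equation}\label{eq:lefschetz}
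\begin{gathered}
\iota^*\colon H^j(M)\to H^j(\Sigma)\text{ is injective for }j\le n,\\
\iota_*\colon H^{j-2}(\Sigma)\to H^j(M)\text{ is surjective for }j\ge n+2 .
\end{gathered}
\end{equation}
Moreover, $H_2(\Sigma;\Z)\to H_2(M;\Z)$ is surjective, and it is bijective if $n\ge3$. When $n=2$, we assume that $b_2(M)=b_2(\Sigma)$. We use this map to identify the second homology groups, and likewise the second cohomology groups. Put $c=c_1(T\Sigma)$, so that $c_1(TM)=c+\omega$. For a class $C\in H_2$, let $C^\perp\subset H^2$ be its annihilator.

Fix a tame almost complex structure $J_\Sigma$ on $\Sigma$. Identify a neighborhood of $\Sigma$ with a disk bundle in the normal bundle, and lift $J_\Sigma$ to it using a unitary connection. Extend the result to a tame structure $J$ on $M$, generic outside this neighborhood.

The line bundle $\mathcal N$ dual to $\Sigma$ has a section $\varsigma$ vanishing transversely along $\Sigma$, and a connection for which $\nabla^{0,1}\varsigma=0$. Indeed, we can patch the pulled-back connection near $\Sigma$ with the connection on $W$ that makes $\varsigma$ parallel. For every $J$-holomorphic curve $u$, the section $u^*\varsigma$ is holomorphic. In particular, a sphere of area $d$ that is not contained in $\Sigma$ meets it in $d$ points, counted with positive multiplicities. Along a sphere $u$ in $\Sigma$, the linearized operator is the sum of that of $\Sigma$ and the Dolbeault operator of $u^*\mathcal N$. So spheres that are regular in $\Sigma$ are regular in $M$.

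We call $F\in H_2$ a \emph{line class} if it is the class of a line in a fiber, for some presentation $f\colon\Sigma=\PP(V)\to B$ with $r\ge2$. Here $B$ is symplectic and $J_\Sigma$ must be as in Section \ref{sec:bundles}. The $J_\Sigma$-spheres in the class $F$ are then exactly the lines in the fibers. They are regular, and $c(F)=r$.

We write $\langle\gamma_1,\dots,\gamma_j\rangle_C$ for the genus zero Gromov--Witten invariants of $M$; see \cite{Sie,Hir}. We use the Kontsevich--Manin axioms and their extension to descendants. We also use the fact that an invariant is an honest count when all the stable maps meeting the constraints are regular and transversely cut out.

For $C\ne0$, define an operator $T_C$ on $H^*(M)$ by $\int_MT_C(\gamma)\gamma'=\langle\gamma,\gamma'\rangle_C$. Quantum multiplication by $h\in H^2$ is $h+\sum_Ch(C)Q^CT_C$. It commutes with quantum multiplication by $\omega$. For $h\in C^\perp$, the coefficient of $Q^C$ in this identity is
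\begin{equation}\label{eq:commute}
\omega(C)\,[h,T_C]+\sum_{C_1+C_2=C}h(C_1)\,\omega(C_2)\,[T_{C_1},T_{C_2}]=0 .
\end{equation}
If $\omega(C)=1$, the sum is empty and $T_C$ commutes with $C^\perp$. In this case the WDVV equation also allows a factor $h\in C^\perp$ to be moved between the insertions of a three-point invariant.

\subsubsection{Spheres of area one}

\begin{lemma}\label{lem:outside}
Let $C$ be a class of area one that contains no $J_\Sigma$-sphere. The unparametrized $J$-spheres in the class $C$ form a closed oriented manifold $\M$ of dimension $2(n-1+c(C))$. Let $e\colon\M\to\Sigma$ send a sphere to its point of intersection with $\Sigma$.
\begin{enumerate}
\item We have $\langle\iota_*\alpha,\iota_*\alpha'\rangle_C=\int_\M e^*(\alpha\alpha')$. If $e^*\alpha=0$, then every invariant of class $C$ with the insertion $\iota_*\alpha$ vanishes.
\item If $h\in C^\perp$ and $h^j|_W=0$, then $e^*h^j=0$. In particular, $e^*h^n=0$ for all $h\in C^\perp$.
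\item If $e_*1=0$, then every invariant of class $C$ whose insertions are polynomials in $H^2$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Spheres of area one are simple and cannot break. Those in the class $C$ leave the neighborhood of $\Sigma$, since otherwise they would project to $J_\Sigma$-spheres in the class $C$. So they are regular, and $\M$ is as described.

Let $q\colon\mathcal U\to\M$ be the universal sphere, with evaluation map $\ev$. Then
\[
\langle\gamma_1,\dots,\gamma_j\rangle_C=\int_\M\prod_iq_*\ev^*\gamma_i .
\]
The map $\ev$ is transverse to $\Sigma$, and $\ev^{-1}(\Sigma)$ is a section of $q$. Hence $q_*\ev^*\iota_*\alpha=e^*\alpha$, which gives (1).

For $h\in C^\perp$, the class $\ev^*h$ vanishes on the fibers, so it equals $q^*e^*h$. The complement of the section is mapped to $W$ by $\ev$, and it is homotopy equivalent to $\M$ via $q$. This proves (2); for the last assertion, note that $2n>n+1$.

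Finally, a polynomial $\gamma$ in $H^2$ has the form $g+\iota_*\alpha$, where $g$ is a polynomial in $C^\perp$. Then $q_*\ev^*\gamma=e^*\alpha$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:inside}
If $F$ is a line class of area one, then $\iota^*T_F\iota_*\alpha=f^*f_*\alpha$ for every class $\alpha$ of even degree.
\end{lemma}

\begin{proof}
The invariant $\langle\iota_*\alpha,\iota_*\alpha'\rangle_F$ can be nonzero only if the degrees of $\alpha$ and $\alpha'$ add up to $2n+2r-2$. This exceeds $2n$, so generic cycles in $\Sigma$ dual to $\alpha$ and $\alpha'$ are disjoint. A sphere of area one that meets both of them lies in $\Sigma$, and is thus a line in a fiber. The constraints are transverse in the normal direction, since a section of $\OO_{\CP^1}(1)$ can be prescribed at two points. Any two points of a fiber lie on a unique line, so the count is $\int_Bf_*\alpha\cdot f_*\alpha'$.
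\end{proof}

The next proposition contains Theorem \ref{thm:bundles} (2), because $\omega_{k,1}=\tau_{V_k}$.

\begin{proposition}\label{prop:rank}
Let $V$ be a negative bundle of rank $r\ge2$ over a closed connected symplectic manifold $(B,\omega_B)$ of dimension $2m$. If $(\PP(V),\tau_V)$ is a symplectic hyperplane section, then $r\ge m$.
\end{proposition}

\begin{proof}
Suppose that $r<m$. Then $n=m+r-1\ge4$ and $2r\le n$. The line class $F$ has area one, and $\iota^*\omega=\xi$. Put
\[
\tilde c_i=T_F\iota_*\bigl(\xi^{r-1}c_i(V)\bigr),\qquad\zeta=\sum_{i=0}^r\tilde c_i\,\omega^{r-i}\in H^{2r}(M).
\]
By Lemma \ref{lem:inside}, $\iota^*\tilde c_i=c_i(V)$. So $\iota^*\zeta=\sum_ic_i(V)\xi^{r-i}=0$, and $\zeta=0$ by \eqref{eq:lefschetz}.

Let $x\in H^2(M)$ correspond to $[\omega_B]$. It lies in $F^\perp$, so it commutes with $T_F$. Hence $x^m\tilde c_r=T_F\iota_*(\xi^{r-1}x^mc_r(V))=0$. The other terms of $\zeta$ are divisible by $\omega$, and we obtain
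\[
\int_M\zeta x^m=\sum_{i<r}\int_\Sigma c_i(V)\,x^m\xi^{r-1-i}=\int_B\omega_B^m\ne0 .
\]
This is a contradiction.
\end{proof}

\subsubsection{The area of the lines}

A line class of area $l\ge2$ may break in $M$, and we have no direct control of the pieces. We first show that some class on which $c$ is positive has nonzero two-point invariants. We then pass to an extremal class of this kind.

Let us state the quantum Lefschetz theorem in the form we need. Let $\psi$ now denote the cotangent line class at a marked point. Define $J_C(z)\in H^*(M)[z^{-1}]$ by $\int_MJ_C(z)\gamma=\langle\gamma/(z-\psi)\rangle_C$, and put
\[
I(z)=z+\sum_{C\ne0}Q^CJ_C(z)\prod_{j=1}^{\omega(C)}(\omega+jz).
\]
Write $I(-z)=-z+\mathbf t(z)+I_-(z)$, where $\mathbf t$ is polynomial in $z$ and $I_-$ contains only negative powers. The bundle $\mathcal N$ has nonnegative degree on every component of a stable map $u$. So the spaces $H^0(u^*\mathcal N)$ form an orbibundle $E$ over each moduli space of genus zero stable maps. Let $\langle\cdots\rangle^{\mathrm{tw}}_C$ denote the invariants with the Euler class of $E$ inserted. Then, for all $\gamma\in H^*(M)$,
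\begin{equation}\label{eq:CG}
\int_M\omega\,I_-(z)\,\gamma=\sum_{C,\ j\ge0}\frac{Q^C}{j!}\Bigl\langle\underbrace{\mathbf t(\psi),\dots,\mathbf t(\psi)}_{j},\frac{\gamma}{-z-\psi}\Bigr\rangle^{\mathrm{tw}}_C .
\end{equation}
This is \cite[Theorem 2]{CG} at the origin, with the equivariant parameter set to zero; both sides are polynomial in that parameter. The paper \cite{CG} is written for projective manifolds, and its introduction states the extension to compact almost K\"ahler manifolds; for that extension see \cite[Appendix B]{Coa}. All these invariants may be computed with any tame almost complex structure.

\begin{lemma}\label{lem:nonvanishing}
Let $F$ be a line class of area $l$, and suppose that every nonconstant $J_\Sigma$-sphere has area at least $l$. Then there is a class $C$ with $\omega(C)\le l$, $c(C)>0$ and $T_C\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Put $S_0=\mathrm{id}$, and for $C\neq0$ define $S_C$ by $\int_MS_C(\gamma')\gamma=\langle\gamma',\gamma/(z-\psi)\rangle_C$. The string equation gives $J_C=zS_C(1)$, and the quantum differential equation reads
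\[
z\,\omega(C)S_C+[\omega,S_C]=\sum_{C_1+C_2=C,\ C_2\ne0}\omega(C_2)\,S_{C_1}T_{C_2}.
\]
The operator $[\omega,\cdot\,]$ is nilpotent. By induction on the area, $S_C$ therefore vanishes unless $C$ is a sum of classes $C'$ with $T_{C'}\ne0$. Hence $J_C=0$ whenever $\omega(C)\le l$ and $c(C)>0$. In particular, $J_F=0$.

The assignment $u\mapsto u^*\varsigma$ is a section of $E$, and it vanishes exactly on the stable maps with image in $\Sigma$. So the twisted invariants vanish in all classes of area strictly between $0$ and $l$. In the class $F$, the zero set consists of the lines in the fibers. These are regular, and the section is transverse along them because $H^0(u^*TM)\to H^0(u^*\mathcal N)$ is onto. So the twisted invariants of class $F$ are those of $\Sigma$. The lines through a point form a $\CP^{r-2}$ on which $\psi$ is the hyperplane class. Thus
\begin{equation}\label{eq:twisted}
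\langle\psi^{r-2}\omega^n\rangle_F^{\mathrm{tw}}=\int_\Sigma\omega^n\ne0 .
\end{equation}

Now take the coefficient of $Q^F$ in \eqref{eq:CG}. On the left it is zero. A term on the right comes from a decomposition $F=C_0+C_1+\dots+C_j$, where $C_0$ is the class of the twisted invariant and $J_{C_i}\ne0$ for $i\ge1$. Then $c(C_i)\le0$ for $i\ge1$, so $c(C_0)>0$ and $C_0\ne0$. If $j\ge1$, we have $0<\omega(C_0)<l$, and the term vanishes. What remains is $\langle\gamma/(-z-\psi)\rangle_F^{\mathrm{tw}}=0$. This contradicts \eqref{eq:twisted}.
\end{proof}

\begin{lemma}\label{lem:length}
Let $h\in H^2$ and $\delta\ge0$ be such that, for each $j\ge0$, every class in $H^{n+\delta+j}(\Sigma)$ is divisible by $h^j$. Suppose that $T_C$ is nonzero and commutes with $h$. Then $c(C)+\omega(C)\le\delta+2$. If equality holds, then $\iota^*T_C\iota_*\ne0$.
\end{lemma}

\begin{proof}
Put $\ell=c(C)+\omega(C)$ and assume $\ell\ge\delta+2$. Choose homogeneous classes with $\langle\gamma,\gamma'\rangle_C\ne0$ such that $a=\deg\gamma$ is as large as possible. The two degrees add up to $2n+2\ell$, so $a\ge n+\ell\ge n+\delta+2$.

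By \eqref{eq:lefschetz} and the hypothesis, $\gamma=h^j\iota_*\alpha$, where $j=a-2-n-\delta$. Therefore $\langle\iota_*\alpha,h^j\gamma'\rangle_C\ne0$, and
\[
\deg(h^j\gamma')=(2n+2\ell-a)+2j=a+2(\ell-\delta-2).
\]
The maximality of $a$ forces $\ell=\delta+2$. Then $h^j\gamma'$ has degree $a\ge n+2$, so it too lies in the image of $\iota_*$.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $F$ be a line class of area $l$. Assume the following.
\begin{enumerate}
\item[(a)] Every nonconstant $J_\Sigma$-sphere has area at least $l$.
\item[(b)] For each class $C$ with $0<\omega(C)\le l$, either $C^\perp$ contains a class with the hard Lefschetz property on $\Sigma$, or $C$ is a line class of area $l$ whose base carries a class with the hard Lefschetz property.
\end{enumerate}
Then $l=1$.
\end{proposition}

\begin{proof}
Suppose that $l\ge2$. By Gromov compactness, the set
\[
\mathcal S=\{C:\omega(C)\le l,\ T_C\ne0\}
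\]
is finite. Since $\omega$ is positive on it, it spans a polyhedral cone that is generated by its extremal rays. By Lemma \ref{lem:nonvanishing}, some $C\in\mathcal S$ on an extremal ray has $c(C)>0$. If $C=C_1+C_2$ with $T_{C_1},T_{C_2}\ne0$, then both summands lie in $\mathcal S$, and hence on the ray of $C$. So \eqref{eq:commute} shows that $T_C$ commutes with $C^\perp$.

Suppose first that $h\in C^\perp$ has the hard Lefschetz property. Lemma \ref{lem:length} applies with $\delta=0$. It gives $c(C)=\omega(C)=1$ and $\iota^*T_C\iota_*\ne0$. By (a), Lemma \ref{lem:outside} applies to $C$, and $\dim\M=2n$. Part (1) of that lemma shows that $e^*$ is nonzero on $H^{2n}(\Sigma)$. But this space is spanned by $h^n$, and $e^*h^n=0$ by part (2).

So $C$ is the line class of a bundle $\PP(V)\to B$ of rank $r$, with $\dim B=2m$, and some $h\in H^2(B)\subset C^\perp$ has the hard Lefschetz property on $B$. By the Leray--Hirsch theorem, a class of degree $n+(r-1)+j$ on $\Sigma$ is a sum of terms $\xi^i\alpha_i$, with $i\le r-1$ and $\alpha_i\in H^*(B)$. Here $\deg\alpha_i\ge m+j$, so $\alpha_i$ is divisible by $h^j$. Lemma \ref{lem:length} with $\delta=r-1$ now gives $r+l\le r+1$, a contradiction.
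\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles} (3)]
Suppose that $\Sigma=(\PP(V),\omega_{k,l})$ is a symplectic hyperplane section. If $n=2$, then $b_2(\Sigma)=2$. The classes $\omega$ and $c$ extend to $M$ and are linearly independent for large $k$, so $b_2(M)=2$ as well. We now check the hypotheses of Proposition \ref{prop:degree} for the line class $F$.

For large $k$, the form $\omega_{k,l}-\frac k2\omega_B$ tames $J_\Sigma$. So a sphere not contained in a fiber has area at least $k/2$. This gives (a).

For (b), let $0<\omega(C)\le l$. If $f_*C=0$, then $C=F$. Otherwise $\vartheta(C)$ is a nonzero integer for some member $\vartheta$ of a fixed integral basis of $H^2(B)$. Then $C^\perp$ contains
\[
h=l\xi+k[\omega_B]-a\vartheta,\qquad a=\omega(C)/\vartheta(C),\quad|a|\le l .
\]
Rescale $H^j(B)$ by $k^{-j/2}$. This identifies $H^*(\Sigma)$ with
\[
H^*(B)[\xi]\big/\bigl(\textstyle\sum_ik^{-i}c_i(V)\xi^{r-i}\bigr),
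\]
and $h$ with $l\xi+[\omega_B]-a\vartheta/k$. As $k\to\infty$, multiplication by this class converges, uniformly in $a$, to multiplication by $l\xi+[\omega_B]$ on $H^*(B\times\CP^{r-1})$. The limit has the hard Lefschetz property, which is an open condition. So (b) holds for large $k$. We conclude that $l=1$, contrary to the assumption.
\end{proof}

\section{Fillability of Boothby--Wang bundles over products of projective spaces}\label{section:fill}

In this section $\Sigma$ is the product in Theorem \ref{thm:products}, with its standard complex structure. We put
\[
B=\CP^{p_1}\times\dots\times\CP^{p_s},\qquad L=\OO(k_1,\dots,k_s),\qquad r=p_0+1 .
\]
If $k_0=1$, then $\Sigma=(\PP(V),\tau_V)$ for the negative bundle $V=L^{-1}\otimes\C^r$. Conditions (2) and (3) of the theorem say that $r\ge m$, and that $r\ge m+p_i-1$ whenever $k_i=2$.

\subsection{Stein fillable contact structures}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:products}]
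Let $H=H^0(B,\Omega_B^1\otimes L)$. By Corollary \ref{cor:holomorphic}, it is enough to show that a general $\beta\in H^{\oplus r}$ has no integral curve.

Let $\Gamma\subset B$ be a connected smooth local curve. Let $\Pi_i\subset\CP^{p_i}$ be the linear span of its $i$-th projection. Put $d_i=\dim\Pi_i$, $\Pi=\prod_i\Pi_i$ and $d=\dim\Pi\ge1$. At a general point of $\Gamma$, the nonzero linear forms on $\Pi_i$ vanish along $\Gamma$ to the orders $0,1,\dots,d_i$.

Choose $i$ with $d_i\ge1$. For linear forms $w,w'$ on $\CP^{p_i}$, the expression $w\,dw'-w'\,dw$ is a section of $\Omega^1(2)$. Along $\Gamma$, these sections realize all the vanishing orders $0,\dots,2d_i-2$. Multiplying them by monomials, which is possible since $k_i\ge2$, we see that $H$ realizes all the orders $0,\dots,\sum_jk_jd_j-2$.

Suppose first that $\sum_j(k_j-1)d_j\ge2$. Then $H$ surjects onto the $d$-jets of $L$-valued $1$-forms on $\Gamma$ at this point. So the vanishing of the $d$-jet of $\beta|_\Gamma$ imposes $(d+1)r$ independent conditions on $\beta$. These conditions depend only on the $(d+1)$-jet of $\Gamma$. For fixed $d_1,\dots,d_s$, the pairs consisting of $\Pi$ and a $(d+1)$-jet of a smooth curve in $\Pi$ form a variety of dimension
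\[
\sum_j(d_j+1)(p_j-d_j)+d+(d+1)(d-1)\le(d+1)m-1 .
\]
This is less than $(d+1)r$. Hence a general $\beta$ has no integral curve of this kind.

In the remaining case, $d=d_i=1$ and $k_i=2$, so $\Gamma$ is an open subset of the line $\Pi$. Such lines depend on $m+p_i-2$ parameters. The vanishing of $\beta$ on one of them imposes $r$ independent conditions. Since $r>m+p_i-2$, a general $\beta$ vanishes on none of them.
\end{proof}

\subsection{Stein non-fillable contact structures}

\begin{proof}[Proof of necessity in Theorem \ref{thm:products}]
Cap off a Stein filling to realize $\Sigma$ as a symplectic hyperplane section of a closed manifold $M$. We use the notation of Section \ref{sec:nonembed}, with $n=p_0+m\ge3$. Let $F_0,\dots,F_s$ be the line classes of the factors, and let $x_0,\dots,x_s\in H^2(M)$ be the dual basis. Thus $\omega=\sum_ik_ix_i$. A class of positive area is either a nonnegative combination of the $F_i$, or it has coefficients of both signs. In the second case it is annihilated by a K\"ahler class.

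\textbf{Step 1.} We prove conditions (1) and (2).

By the last observation, Proposition \ref{prop:degree} applies to $F=F_0$. So $k_0=1$. Proposition \ref{prop:rank} then gives $r\ge m$.

By Lemma \ref{lem:inside}, $T_F\iota_*(x_0^{p_0})=1\in H^0(M)$. Since $T_F$ commutes with $x_1,\dots,x_s$, every polynomial $g$ in these classes satisfies
\begin{equation}\label{eq:lift}
g=T_F\iota_*(x_0^{p_0}g)\qquad\text{in }H^*(M).
\end{equation}
In particular, $x_i^{p_i+1}=0$ in $H^*(M)$ for $i\ge1$. If $k_1=1$, the same argument applied to $F_1$ gives $x_0^{p_0+1}=0$. Then $\omega^{n+1}=0$, which is impossible. So $k_1\ge2$.

It remains to prove (3). Suppose that $k_i=2$, and write $p=p_i$, $x=x_i$ and $A=F_i$. Let $\pt$ be the point class of $M$, and put $\gamma=\omega x^p=\iota_*x^p$.

\textbf{Step 2.} We show that $\langle\omega x,\pt,\gamma\rangle_A=1$.

Write $\Sigma=\CP^p\times\Sigma'$. Choose distinct points $t_0,t_1\in\CP^p$ and a hyperplane $Y$ containing neither. We represent the three insertions by the disjoint submanifolds $Y\times\Sigma'$, $\{(t_0,y)\}$ and $\{t_1\}\times\Sigma'$ of $\Sigma$. A stable map of area $2$ that meets all three has a nonconstant component in $\Sigma$.

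Suppose that it has two nonconstant components. Both have area one. The one in $\Sigma$ is a line in the class $F$. The other has class $A-F$, so it is not contained in $\Sigma$, and it meets $\Sigma$ only at the point where it is attached. The image then meets $\Sigma$ inside a single set $\{t\}\times\Sigma'$, which is impossible.

So the stable map is the line through $(t_0,y)$ and $(t_1,y)$. This line is regular. The constraints are transverse, since a section of $\OO_{\CP^1}(2)$ can be prescribed at three points. The linearized problem is complex linear, so the count is $+1$.

\textbf{Step 3.} We show that $\langle x_1^{p_1}\cdots x_s^{p_s},\gamma\rangle_{A-F}=1$.

Let $C\ne F$ be a class of area one. It has coefficients of both signs, so it contains no $J_\Sigma$-sphere, and $C^\perp$ contains a K\"ahler class $h$. The point class of $\Sigma$ is a multiple of $h^n$. By Lemma \ref{lem:outside} (1) and (2), every invariant of class $C$ with the insertion $\pt$ vanishes.

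Let $\{\mathsf e_a\}$ and $\{\mathsf e^a\}$ be dual bases of $H^*(M)$. The WDVV equation gives
\[
\sum_{C_1+C_2=A}\sum_a\langle\omega,x,\mathsf e_a\rangle_{C_1}\langle\mathsf e^a,\pt,\gamma\rangle_{C_2}
=\sum_{C_1+C_2=A}\sum_a\langle\omega,\pt,\mathsf e_a\rangle_{C_1}\langle\mathsf e^a,x,\gamma\rangle_{C_2}.
\]
We have $\pt\cdot\gamma=\omega\cdot\pt=x\gamma=0$. So the only contribution with $C_1=0$ or $C_2=0$ is the invariant of Step 2, on the left. In every other nonzero term, both classes have area one, and the factor containing $\pt$ has class $F$.

On the left, $\langle\mathsf e^a,\pt,\omega x^p\rangle_F=0$, because a factor $x\in F^\perp$ can be moved onto $\pt$. On the right, the divisor axiom leaves $\langle T_F(\pt),\gamma\rangle_{A-F}$. Finally, $T_F(\pt)=x_1^{p_1}\cdots x_s^{p_s}$ by \eqref{eq:lift}.

\textbf{Step 4.} We prove that $r\ge m+p-1$.

Apply Lemma \ref{lem:outside} to $C=A-F$, for which $c(C)=p+1-r$. By Step 3 and part (3) of the lemma, the class
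\[
\nu=e_*1\in H^{2(r-p)}(\Sigma)
\]
is nonzero. The class $h=\omega-x$ is K\"ahler on $\Sigma$ and lies in $C^\perp$. Since $\omega|_W=0$ and $x^{p+1}=0$, we have $h^{p+1}|_W=0$. Part (2) of the lemma gives $h^{p+1}\nu=0$.

By the hard Lefschetz theorem, $h^j$ is injective on $H^{2(r-p)}(\Sigma)$ for $j\le n-2(r-p)$. Hence
\[
p+1>n-2(r-p)=m-r+2p-1 ,
\]
that is, $r\ge m+p-1$.
\end{proof}

\subsection{Rigid singularities}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Put $N=\OO(k_0,\dots,k_s)$. The link of the cone $\operatorname{Spec}\bigoplus_{j\geq0}H^0(\Sigma,N^j)$ is the Boothby--Wang manifold over $\Sigma$. It is Stein fillable by Theorem \ref{thm:products}. By Schlessinger's criterion \cite{Sch}, the cone is infinitesimally rigid if
\[
H^1(\Sigma,N^j)=H^1(\Sigma,T\Sigma\otimes N^j)=0\qquad\text{for all }j\in\Z .
\]
The first group vanishes by the K\"unneth formula, and so does the second when $j\ge0$.

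Let $j<0$, and consider the summand $T\CP^{p_i}\otimes N^j$. The factors other than $\CP^{p_i}$ contribute cohomology only in degree $n-p_i$. So $H^1$ can be nonzero only if $n-p_i=1$ and $H^0(\CP^{p_i},T\CP^{p_i}(jk_i))\ne0$. Since $m\ge2$, the first condition forces $i=1$ and $p_1\ge2$. But then $jk_1\le-2$, and this space of sections is zero.
\end{proof}

\begin{thebibliography}{BCS}

\bibitem[AS]{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[Aur]{Aur} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, in: Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 1--30.

\bibitem[B\u{a}d]{Bad} L. B\u{a}descu, \emph{On ample divisors}, Nagoya Math. J. 86 (1982), 155--171.

\bibitem[Bir]{Bir} P. Biran, \emph{Symplectic topology and algebraic families}, in: European Congress of Mathematics, Eur. Math. Soc., 2005, 827--836.

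\bibitem[BC]{BC} P. Biran and K. Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. 76 (2001), 712--753.

\bibitem[BdO]{BdO} F. Bogomolov and B. de Oliveira, \emph{Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. 207 (1997), 25--41.

\bibitem[BCS]{BCS} J. Bowden, D. Crowley and A. Stipsicz, \emph{The topology of Stein fillable manifolds in high dimensions I}, Proc. Lond. Math. Soc. 109 (2014), 1363--1401.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[Coa]{Coa} T. Coates, \emph{Riemann--Roch theorems in Gromov--Witten theory}, Ph.D. thesis, University of California, Berkeley, 2003.

\bibitem[CG]{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem[DF]{DF} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

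\bibitem[Don]{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[EKP]{EKP} Y. Eliashberg, S. S. Kim and L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006), 1635--1747.

\bibitem[Gir]{Gir} E. Giroux, \emph{Remarks on Donaldson's symplectic submanifolds}, arXiv:1803.05929.

\bibitem[Hir]{Hir} A. Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem[KO]{KO} M. Kwon and T. Oba, \emph{Rational ruled surfaces as symplectic hyperplane sections}, arXiv:2005.11483.

\bibitem[LP]{LP} J. Lee and T. H. Parker, \emph{A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces}, J. Differential Geom. 77 (2007), 483--513.

\bibitem[Lit]{Lit} D. Litt, \emph{Manifolds containing an ample $\PP^1$-bundle}, Manuscripta Math. 152 (2017), 533--537.

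\bibitem[Liu]{Liu} J. Liu, \emph{Characterization of projective spaces and $\PP^r$-bundles as ample divisors}, Nagoya Math. J. 233 (2019), 155--169.

\bibitem[Oba]{Oba} T. Oba, \emph{A note on Stein fillability of circle bundles over symplectic manifolds}, arXiv:2404.14028.

\bibitem[PP]{PP} P. Popescu-Pampu, \emph{On the cohomology rings of holomorphically fillable manifolds}, arXiv:0712.3484.

\bibitem[Sch]{Sch} M. Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies 59 (1973), 147--162.

\bibitem[Sib]{Sib} N. Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. 55 (1987), 299--319.

\bibitem[Sie]{Sie} B. Siebert, \emph{Symplectic Gromov--Witten invariants}, in: New trends in algebraic geometry (Warwick, 1996), Cambridge Univ. Press, 1999, 375--424.

\bibitem[Som]{Som} A. J. Sommese, \emph{On manifolds that cannot be ample divisors}, Math. Ann. 221 (1976), 55--72.

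\bibitem[Sul]{Sul} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem[Wi\'s]{Wis} J. A. Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. 64 (1991), 325--332.

\bibitem[Won]{Won} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993), 177--184.

\bibitem[Zho]{Zho} Z. Zhou, \emph{On fillings of contact links of quotient singularities}, arXiv:2208.06086.

\end{thebibliography}

\end{document}
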